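# Warm cascades of the three-wave kinetic equation and the limits of their diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the forced isotropic three-wave kinetic equation, with its full collision operator, when the Kolmogorov exponent lies below the equilibrium exponent. Diffusion models predict that the large scales then thermalise at a temperature set by the flux and the small-scale cut-off. We prove thermalisation for every steady state, over a two-parameter class of kernels, with no assumption of proximity to equilibrium. There are two regimes. In the first, the temperature scales as the diffusion model predicts. In the second, which that model does not contain, the lowest frequencies control the transport and the exponent is different. For power-law kernels in the second regime we obtain the limiting spectrum and temperature exactly in terms of Bessel functions.

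---

A system of weakly interacting waves, driven at low frequencies and damped at high ones, must carry energy from source to sink. Usually it does so through the Kolmogorov–Zakharov spectrum [1]. If the exponent $x_K$ of this spectrum is smaller than the exponent $x_T$ of thermal equilibrium, however, its flux has the wrong sign and some other state must carry the energy.

What is known about that state comes largely from differential approximations of the type introduced by Leith [2,3]. Connaughton and McAdams [4] solved such a model for arbitrary $x_K$ and $x_T$. For $x_K<x_T$ they found a spectrum which is thermal at large scales. For a quadratic nonlinearity, a flux $J$ and a cut-off $k_*$, its temperature is

$$T\propto J^{1/2}k_*^{\,x_T-x_K}. \tag{1}$$

They left open whether this equilibrium-like regime occurs for a true collision integral. Such warm cascades have since been classified in fourth-order diffusion models [5], and studied heuristically or numerically for hard spheres and several wave systems [6–8]. A formal expansion treats the degenerate case $x_K=x_T$ of the two-dimensional Bose gas [9].

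The differential approximation is uncontrolled, and Israeli and Falkovich [10] have recently argued, with numerical support, that nonlocal interactions can invalidate its warm cascades. Rigorous work on wave kinetic equations has addressed other questions, such as perturbations of Kolmogorov–Zakharov spectra [11,12] and relaxation to equilibrium without forcing [13]. We know of no earlier proof of Eq. (1) for a collision operator. Here we prove it for one range of kernels and show that it fails for another.

Consider the isotropic three-wave kinetic equation with a monochromatic source. Only multiples of the forcing frequency are excited, so the equation takes the discrete form [14]

$$\rho_j\frac{dn_j}{dt}=Q_j+P\delta_{j1},\qquad 1\le j\le N, \tag{2}$$

$$Q_j=\sum_{i+l=j}K_{il}F_{il}-2\sum_{l\ge1}K_{jl}F_{jl},\qquad F_{il}=n_in_l-n_{i+l}(n_i+n_l).$$

Here $n_j\ge0$ is the occupation number, $P>0$ is the injected power, and $\rho_j>0$ is the density of states, which plays no role in a steady state. The sink is the open truncation of [14]: $n_j=0$ for $j>N$, so waves created beyond $N$ are lost. The kernel is symmetric and satisfies, for $m\le i$,

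$$C_0^{-1}\le m^{\alpha}i^{\beta}K_{mi}\le C_0,\qquad |K_{m,i+1}-K_{mi}|\le C_0K_{mi}/i. \tag{3}$$

This covers the usual product and sum kernels. Put

$$q=\alpha+\beta-1,\qquad \gamma=\min(q,1+\beta).$$

The equilibrium spectrum is $T/j$ and the Kolmogorov–Zakharov spectrum is $j^{-1+q/2}$. Thus $x_T-x_K=q/2$, and Eq. (1) reads $T\propto P^{1/2}N^{q/2}$.

We assume throughout that $\gamma>0$ and $\alpha\ne2$. Constants implied by $\lesssim$ and $\asymp$ depend only on $\alpha$, $\beta$, $C_0$ and any parameter shown as a subscript.

**Theorem 1.** *Eq. (2) has a steady state for all $N$ and $P$. There is $N_0=N_0(\alpha,\beta,C_0)$ such that, for $N\ge N_0$, every steady state satisfies, with $T=n_1$,*

$$T\asymp P^{1/2}N^{\gamma/2}, \tag{4}$$

$$\sum_{R\le j<2R}\Big(\sqrt{n_j}-\sqrt{T/j}\Big)^2\lesssim T\,(R/N)^{\gamma},\qquad 1\le R\le N. \tag{5}$$

An octave of the equilibrium spectrum has total occupation of order $T$. So Eq. (5) says that all octaves with $R\ll N$ are close to equilibrium at a common temperature. There are two cases:

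**1 Diffusive regime, $\alpha<2$:** Here $\gamma=q$, and Eq. (4) is the prediction of [4].

**2 Infrared-driven regime, $\alpha>2$:** Here $\gamma=1+\beta<q$, and Eq. (1) overestimates the temperature by a power of $N$. The exponent is no longer determined by $x_K$ and $x_T$. This regime can be solved exactly.

**Theorem 2.** *Let $K_{mi}=m^{-\alpha}i^{-\beta}$ for $m\le i$, with $\alpha>2$ and $\beta>-1$. Let $\nu=1/(2+\beta)$, and let $z_*$ be the first positive zero of the Bessel function $J_{\nu-1}$. For any choice of steady states, as $N\to\infty$,*

$$\frac{T^2}{PN^{1+\beta}}\to\frac{2\nu^2}{\zeta(\alpha-1)\,z_*^2}, \tag{6}$$

$$\frac NT\,n_{\lfloor\xi N\rfloor}\to\frac{d}{d\xi}\log\Big[\sqrt\xi\,J_\nu\big(z_*\xi^{1/(2\nu)}\big)\Big], \tag{7}$$

*locally uniformly in $0<\xi<1$. Here $\zeta$ is the Riemann zeta function.*

For example, $K_{il}=\min(i,l)^{-3}$ gives $T^2\sim12PN/\pi^4$ and the profile $\frac\pi2\cot\frac{\pi\xi}2$, whereas Eq. (1) gives $T^2\propto PN^2$.

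Let us begin the proofs with the weak form of the equation. We label triads by $m\le i$ and $k=m+i$, and write $W=(2-\delta_{mi})K_{mi}$ and $\partial\varphi=\varphi_k-\varphi_i-\varphi_m$. Then $\sum_{j\ge1}\varphi_jQ_j=\sum WF\,\partial\varphi$. For $j>N$ we have $Q_j=\sum_{i+l=j}K_{il}n_in_l\ge0$, which vanishes for $j>2N$. A steady state therefore obeys

$$\sum WF\,\partial\varphi=\sum_{j>N}\varphi_jQ_j-P\varphi_1. \tag{8}$$

The choice $\varphi_j=j$ gives the energy balance $\sum_{j>N}jQ_j=P$.

To construct a steady state we regularise and use a fixed point, as is done for coagulation equations [15]. The flow $\dot n_j=Q_j+P\delta_{j1}-\varepsilon n_j$ preserves the simplex $\{n\ge0,\ \sum jn_j\le P/\varepsilon\}$. By Brouwer's theorem it has a stationary point $n^\varepsilon$ there.

Suppose these points were unbounded as $\varepsilon\to0$. A limit $b\neq0$ of $n^\varepsilon/|n^\varepsilon|$ would satisfy $Q_j(b)=0$ for $j\le N$, and hence, by energy balance, for all $j$. But $Q_{2j}(b)\ge K_{jj}b_j^2>0$ at the last $j$ with $b_j>0$. So a subsequence of $n^\varepsilon$ converges to a steady state. Every steady state is positive on $[1,N]$, because the right-hand side of Eq. (2) would be positive at its first zero.

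Now fix a steady state with $N$ large, and define

$$\sigma=N^{-\gamma},\qquad \mu(x)=\sum_{j>x}n_j,\qquad L=N^{\gamma-1-\beta}\sum_jj^{2-\alpha}n_j,\qquad \Theta=L+\mu(N/4).$$

The quantity $\Theta$ is a weighted mean of the local temperature $jn_j$. Note that $N^{-1-\beta}\sum_{m\le N}m^{1-\alpha}\asymp\sigma$. We shall use two balances, for entropy and for energy, to show that $\Theta\asymp T\asymp(P/\sigma)^{1/2}$.

**Entropy balance.** We localise the $H$-theorem away from the sink, in the manner of the IMS formula for Schrödinger operators [16]. Let $\chi_j=\min\{1,2(1-j/N)_+\}$. Take $\varphi_j=\chi_j^2/n_j$ for $j\le N$, and $\varphi_j=0$ beyond. For $k\le N$ put

$$X=\sqrt{\frac{n_mn_i}{n_k}},\quad Y=\sqrt{\frac{n_mn_k}{n_i}},\quad Z=\sqrt{\frac{n_in_k}{n_m}},\quad s=\chi_kX-\chi_iY-\chi_mZ,$$

and put $s=0$ for $k>N$. Since $XY=n_m$, $XZ=n_i$ and $YZ=n_k$, expansion gives, for every triad,

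$$F\,\partial\varphi=s^2-(\chi_k-\chi_i)^2n_m-(\chi_k-\chi_m)^2n_i+(\chi_i-\chi_m)^2n_k .$$

The error terms are linear in $n$. The first vanishes unless $N/4<i<N$, so its sum against $W$ is $\lesssim N^{-1-\beta}\sum m^{2-\alpha}n_m=\sigma L$.

In the last term shift $i$ to $i-m$, and collect the coefficient of $n_i$ in $\sum W[(\chi_k-\chi_m)^2n_i-(\chi_i-\chi_m)^2n_k]$ at fixed $m$. It vanishes unless $i>N/4$. For $i>3m$ it equals

$$2K_{mi}(1-\chi_{i+m})^2-2K_{m,i-m}(1-\chi_{i-m})^2=O(K_{mi}\,m/N)$$

by Eq. (3). For $i\le3m$ it is at most $2K_{mi}\lesssim K_{mi}m/N$. Summing over $m$ and $i$ gives at most $C\sigma\mu(N/4)$. Eq. (8) now yields

$$\sum Ws^2+\frac PT\lesssim\sigma\Theta. \tag{9}$$

For $k\le N/2$ we have $s^2=d_{mi}$, where, with $u=1/n$,

$$d_{il}=n_in_ln_{i+l}\,(u_{i+l}-u_i-u_l)^2.$$

**Energy balance.** For real $x\ge1$ take $\varphi_j=(j-x)_+$. Then

$$\partial\varphi=c(m,i):=\min\{m,x,(k-x)_+\}.$$

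Write $F=n_m(n_i-n_k)-n_in_k$, and shift $i$ to $i-m$ in the term $n_mn_k$. As in [17,18], this produces a second difference, here $c(m,i)-c(m,i-m)=(m-|i-x|)_+$. Eq. (8) becomes

$$f(x)+g(x)-B(x)=\Pi(x):=\sum_{j>N}(j-x)_+Q_j\in[0,P], \tag{10}$$

where the forward transfer and the backscatter are

$$f(x)=\sum W\,(m-|i-x|)_+\,n_mn_i,\qquad B(x)=\sum W\,c(m,i)\,n_in_k.$$

In the remainder $g$, the coefficient of $n_mn_i$ vanishes for $i\le x$. It equals $2(K_{mi}-K_{m,i-m})c(m,i-m)$ for $i>3m$, and is $O(K_{mi}\min(m,x))$ for $x<i\le3m$. Hence

$$|g(x)|\lesssim\sum_{m\le i,\ i>x}m^{1-\alpha}\min(m,x)\,i^{-1-\beta}n_mn_i. \tag{11}$$

In particular, $|g(x)|\lesssim_\xi\sigma L\mu(x)$ for $x\ge\xi N$.

We next show, in each regime, that $\Theta\lesssim T$ and that Eq. (5) holds.

**1 Diffusive regime, $\alpha<2$:** We need to convert entropy production into distance from equilibrium, without any pointwise information about $n$. Write $r_j=\sqrt{n_j}$.

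**Lemma.** *There are absolute constants $\eta\in(0,1/100)$ and $C$ with the following property. Let $R\ge1$ be an integer and let $n_1,\dots,n_{3R}>0$. Put $I_R=[5R/4,3R]$ and $\Delta=R^{-1}\sum d_{il}$, where the sum is over $i,l>\eta R$ with $i+l\le3R$. Then there is $\theta_R\ge0$, with $\theta_1=r_1$, such that*

$$\sum_{j\in I_R}\big(r_j-\theta_R/\sqrt j\big)^2\le C\Delta.$$

*Proof.* Let $\Phi(a,b)=(a^{-2}+b^{-2})^{-1/2}$. This function is 1-Lipschitz in each variable and lies between $\min(a,b)/\sqrt2$ and $\min(a,b)$. Also $\Phi(\theta/\sqrt i,\theta/\sqrt l)=\theta/\sqrt{i+l}$. With $k=i+l$ and $\Phi=\Phi(r_i,r_l)$,

$$d_{il}=\frac{(n_i+n_l)^2}{n_in_l}\,\frac{(n_k-\Phi^2)^2}{n_k}\ge4(r_k-\Phi)^2. \tag{12}$$

If $\eta R<1$, apply this to the triads $(1,j-1,j)$. It gives $|r_j-r_1/\sqrt j|\le\frac12\sum_{i<j}\sqrt{d_{1i}}$, so $\theta_R=r_1$ works. Assume from now on that $\eta R\ge1$.

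We first prove a linear estimate. For real $v_1,\dots,v_{2R}$ with $\sum jv_j=0$, write $\partial v_{il}=v_{i+l}-v_i-v_l$. Then

$$\|v\|^2:=\sum v_j^2\lesssim E/R,\qquad E=\sum_{i+l\le2R}(\partial v_{il})^2. \tag{13}$$

To see this, set $E_t=\sum_{i\le R}(\partial v_{it})^2$ for $t\le R$, and choose $\ell\in[R/2,R]$ with $E_\ell\le2E/R$. Telescoping gives

$$\ell v_t-tv_\ell=\sum_{i\le t}\partial v_{i\ell}-\sum_{i\le\ell}\partial v_{it}.$$

So $\tilde v_t=v_t-tv_\ell/\ell$ satisfies $\tilde v_t^2\le8(E_\ell+E_t)/R$, and $\sum_{t\le R}\tilde v_t^2\lesssim E/R$. Averaging $\tilde v_k=\tilde v_i+\tilde v_l+\partial v_{il}$ over decompositions $k=i+l$ extends this bound first to $k\le3R/2$ and then to $k\le2R$. Finally $\|v\|\le\|\tilde v\|$ by orthogonality, which proves Eq. (13).

Let $\lambda$ be the $\lceil\eta R\rceil$-th smallest value of $n_i$ on $\eta R<i\le R$. If $n_i\le\lambda$ and $k\in I_R$, Eq. (12) gives $n_k\le2\lambda+d_{i,k-i}/2$. Averaging over such $i$,

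$$\sum_{k\in I_R}n_k\le4\lambda R+\Delta/(2\eta).$$

Let $A$ be a large constant, to be chosen after $\eta$. If $\Delta\ge\lambda R/A$, then $\theta_R=0$ works. So suppose that $\Delta<\lambda R/A$. Then $\sum_{I_R}n_k\le5\lambda R$.

Let $G=\{j\in(\eta R,2R]:n_j\ge\lambda/8\}$. At most $2\eta R$ indices $i\le R$ have $i\le\eta R$ or $n_i<\lambda$. Each $k\in(R,2R-5\eta R]$ therefore has at least $\eta R$ decompositions with $i,l>\eta R$ and $n_i,n_l\ge\lambda$. If $k\notin G$, each of these has $d_{il}\ge\lambda/2$ by Eq. (12). The number of such $k$ is thus at most $2\Delta/(\eta\lambda)\le\eta R$ for large $A$. Altogether $G$ omits at most $9\eta R$ integers of $[1,2R]$.

Put $h=\sum_Gju_j/\sum_Gj^2$. Let $v_j=u_j-hj$ on $G$ and $v_j=0$ elsewhere, so that $\sum jv_j=0$. A triad contained in $G$ has $(\partial v)^2\le512\,d/\lambda^3$. For any other triad, $(\partial v)^2$ is at most twice the sum of $v_j^2$ over its members in $G$. Each $j\in G$ belongs to $O(\eta R)$ triads of this second kind. Eq. (13) then gives

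$$\|v\|^2\lesssim\Delta/\lambda^3+\eta\|v\|^2$$

with an absolute constant. We fix $\eta$ small enough to absorb the last term, and obtain $\|v\|^2\lesssim\Delta/\lambda^3\le R/(A\lambda^2)$.

At least $R/4$ points of $G\cap I_R$ have $n_j\le20\lambda$, and one of them has $v_j^2\lesssim1/(A\lambda^2)$. For large $A$ this forces $h\ge1/(80\lambda R)$. By Chebyshev's inequality, again for large $A$, the set $G'=\{j\in G:|v_j|\le hj/2\}$ omits at most $10\eta R$ integers of $[1,2R]$. With $\theta_R=h^{-1/2}$ we have $|r_j-\theta_R/\sqrt j|\lesssim\lambda^{3/2}|v_j|$ on $G'$.

Each $k\in I_R$ has at least $R/2$ decompositions with $i,l\in G'$. For each of them Eq. (12) gives

$$(r_k-\theta_R/\sqrt k)^2\lesssim d_{il}+\lambda^3(v_i^2+v_l^2).$$

Averaging over the decompositions and summing over $k$ bounds the total by $C(\Delta+\lambda^3\|v\|^2)\lesssim\Delta$. ∎

Apply the Lemma for $R=1,2,4,\dots$ with $3R\le N/2$. The triads involved have $K\asymp R^{-1-q}$, so Eq. (9) gives $\Delta\lesssim\Theta(R/N)^q$. Comparing the estimates on $I_R\cap I_{2R}$ shows that $|\theta_R-\theta_{2R}|\lesssim\sqrt\Theta\,(R/N)^{q/2}$. Since $q>0$, these differences sum to

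$$|\theta_R-\sqrt T|\lesssim\sqrt\Theta\,(R/N)^{q/2}.$$

For the largest $R$ we have $\theta_R^2\lesssim\sum_{I_R}n_j+\Delta\lesssim\Theta$. Hence $T\lesssim\Theta$. The intervals $I_R$ cover the integers of $[2,N/4]$, and $\mu(N/4)\le\Theta$, so for all $1\le R\le N$

$$\sum_{R\le j<2R}\big(r_j-\sqrt{T/j}\big)^2\lesssim\Theta(R/N)^q,\qquad \sum_{R\le j<2R}n_j\lesssim T+\Theta(R/N)^q. \tag{14}$$

It remains to exclude a state whose large scales are much colder than its small scales. Suppose there were a sequence of steady states, with kernels obeying Eq. (3), for which $N\to\infty$ and $T/\Theta\to0$. Rescale $n$ and $P$ so that $\Theta=1$. Then $T\to0$, and $P/\sigma\to0$ by Eq. (9).

We first bound the backscatter into low frequencies. Fix a small $\varepsilon$, put $y=\varepsilon N$, and let

$$B_\varepsilon=\sum_{m\le y,\ i\ge2y}W\,m\,n_in_k.$$

For $x\in[y,2y]$, Eq. (10) gives $B_\varepsilon\le B(x)\le f(x)+|g(x)|$. We average this over $x$. The average of $(m-|i-x|)_+$ vanishes unless $i>y/2$, and is $\lesssim m\min(m,y)/i$. This is immediate for $i\le3m$. For $i>3m$ the average is at most $m^2/y$, and vanishes unless $i<3y$.

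So the average of $f+|g|$ obeys the bound in Eq. (11), with $\min(m,y)$ in the summand and the range $i>y/2$. Fix $0<\kappa<\min(1,2-\alpha,q)$ and use $\min(m,y)\le m^{1-\kappa}y^\kappa$. Summing over octaves with Eq. (14),

$$B_\varepsilon\lesssim\sum_{\substack{R\ \text{dyadic}\\ y/4\le R\le N}}y^\kappa R^{-q-\kappa}\big[T+(R/N)^q\big]^2\lesssim\sigma\,(\varepsilon^{-q}T^2+\varepsilon^\kappa).$$

Now take $x=\xi N$ with $0<\xi\le1$ and $\varepsilon<\xi/8$. The triads with $m\le\varepsilon N$ contribute at most $B_\varepsilon$ to $B(x)$, and the others at most $C_\varepsilon\sigma\mu(x)$. Keeping only $2x/3<m\le i\le x$ shows that $f(x)\gtrsim\sigma[\mu(2x/3)-\mu(x)]^2$. Eqs. (10) and (11) therefore give

$$[\mu(2x/3)-\mu(x)]^2\lesssim_\xi P/\sigma+\varepsilon^{-q}T^2+\varepsilon^\kappa+C_\varepsilon\,\mu(x).$$

Pass to the limit along the sequence and then let $\varepsilon\to0$. We find that $\mu(\xi N)\to0$ implies $\mu(2\xi N/3)\to0$. Since $\mu(N)=0$, it follows that $\mu(\xi N)\to0$ for every $\xi>0$.

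But Eq. (14) gives $1=\Theta\lesssim\mu(\xi N)+\xi^{2-\alpha}$ for $\xi<1/4$, a contradiction for small $\xi$. Hence $\Theta\lesssim T$ for large $N$, and Eq. (14) becomes Eq. (5).

**2 Infrared-driven regime, $\alpha>2$:** Now $T\le L\le\Theta$, and the triads $(1,i,i+1)$ suffice. Write $s_i$ and $Z_i$ for the corresponding values of $s$ and $Z$. Then $Z_i^2=n_in_{i+1}/T$, and for $i<N$

$$\chi_{i+1}n_i-\chi_in_{i+1}-Z_i^2=Z_is_i,\qquad \sum_{i<N}i^{-\beta}s_i^2\lesssim\sigma\Theta. \tag{15}$$

For $i+1\le N/2$ this implies $n_{i+1}\le n_i-n_in_{i+1}/(2T)+s_i^2/2$.

Fix $2\le j\le N/2$, let $i_0=\lfloor j/2\rfloor$, and put $z_i=n_i-\frac12\sum_{i_0\le t<i}s_t^2$. The $z_i$ decrease. As long as they are positive, $1/z_{i+1}\ge1/z_i+1/(2T)$. So $z_j\le4T/j$, and therefore

$$jn_j\lesssim T+\Theta(j/N)^\gamma,\qquad j\le N/2. \tag{16}$$

Because $\sum j^{1-\alpha}$ converges, it follows that $L\lesssim T+o(1)\Theta$ as $N\to\infty$.

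To control $\mu(N/4)$, let $i_1=\lfloor N/4\rfloor$ and sum over $i_1\le i<N$. Eq. (15) gives $Z_i^2\le s_i^2+2(\chi_{i+1}n_i-\chi_in_{i+1})$. Since $\chi$ is non-increasing, the brackets sum to at most $n_{i_1}$. By Eqs. (15) and (16), $\sum Z_i^2\lesssim\Theta/N$.

In the equation $Q_i=0$, keep only the gain term $2K_{i1}n_1n_{i+1}$ and all the loss terms. This gives

$$K_{i1}Tn_{i+1}\le n_i\Big[\sum_{l<i}K_{l,i-l}n_l+\sum_lK_{il}n_l\Big].$$

Hence $n_{i+1}^2\lesssim a_iZ_i^2$, where $a_i=L+\sum_{1\le t\le i/2}t^{-\alpha}n_{i-t}$. By Eq. (16), $\sum a_i\lesssim NL+\Theta$. The Cauchy–Schwarz inequality yields

$$\mu(N/4)^2\lesssim L\Theta+\Theta^2/N.$$

Together with the bound on $L$, this proves $\Theta\lesssim T$ for large $N$.

Finally let $w_j=T/n_j$, so that $w_1=1$. For $i+1\le N/2$ we have $(w_{i+1}-w_i-1)^2=w_iw_{i+1}s_i^2/T$. Let $U=\max_{j\le\delta N}w_j/j$, with $\delta<1/2$. For $j\le\delta N$, Cauchy–Schwarz and Eq. (15) give

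$$|w_j-j|\le\frac U{\sqrt T}\sum_{i<j}(i+1)|s_i|\lesssim Uj\,(j/N)^{\gamma/2}.$$

For a small fixed $\delta$ this forces $U\le2$. Decreasing $\delta$ if necessary,

$$|jn_j/T-1|\lesssim(j/N)^{\gamma/2},\qquad j\le\delta N. \tag{17}$$

This proves Eq. (5) for $R\le\delta N/2$. For larger $R$, Eq. (5) follows from $\mu(\delta N/2)\lesssim T$.

Let us now determine the temperature, treating both regimes together. Since $\Theta\lesssim T$, Eq. (9) gives $P\lesssim\sigma T^2$. For the converse we integrate Eq. (10) inwards from the cut-off.

By Eq. (5) we may fix $\delta\in(0,1/4)$ such that $\sum_{R\le j<2R}n_j\ge T/2$ for all integers $1\le R\le\delta N$. Also $\mu(\delta N/16)\lesssim T$. Below, $x$ and $y$ are integers in $[\delta N/2,2N]$.

For $y\le N$ and each $1\le t\le\delta N/16$, keep in $f(y)$ the terms with $i=y-t$ and $2t\le m<4t$. This gives

$$f(y)\gtrsim TN^{-\beta}\sum_{t\le\delta N/16}t^{1-\alpha}n_{y-t}.$$

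The triads with $m\le\delta N/16$ therefore contribute at most $CT^{-1}\sum_{y>x}n_yf(y)$ to $B(x)$. The other triads contribute at most $CN^{-q}T\mu(x)\le C\sigma T\mu(x)$. By Eqs. (10) and (11),

$$f(x)\lesssim P+\sigma T\mu(x)+\frac1T\sum_{y>x}n_yf(y). \tag{18}$$

On the other hand, $\sum_{y\ge i}(m-|i-y|)_+\ge m^2/2$, so

$$\sum_{x<y\le2N}f(y)\gtrsim N^{-\beta}\mu(x)\sum_{m\le\delta N/2}m^{2-\alpha}n_m\gtrsim N\sigma T\mu(x). \tag{19}$$

Combining the two inequalities,

$$f(x)\lesssim P+\sum_{x<y\le2N}\Big(\frac1N+\frac{n_y}T\Big)f(y).$$

The weights have a bounded sum, so the discrete Gronwall inequality gives $f(x)\lesssim P$. At $x=\lceil\delta N/2\rceil$ we have $\mu(x)\ge T/2$, and Eq. (19) yields $\sigma T^2\lesssim P$. This completes the proof of Theorem 1.

We turn to Theorem 2. For $j>N/2$ we have $2K_{1j}Tn_j\le f(j)\lesssim\sigma T^2$. Together with Eq. (16), this gives $jn_j\lesssim T$ for all $j$.

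Let $y_N(\xi)=Nn_{\lfloor\xi N\rfloor}/T$. For $i/N$ in a compact subinterval of $(0,1)$, Eq. (15) gives

$$|n_{i+1}-n_i|\lesssim T/N^2+\sqrt T\,|s_i|/N,\qquad \sum s_i^2\lesssim T/N,$$

with constants depending on the subinterval. Hence $|y_N(\xi)-y_N(\xi')|\lesssim|\xi-\xi'|^{1/2}+N^{-1/2}$ there. Any sequence of steady states thus has a subsequence along which $y_N$ converges locally uniformly to a continuous function $y\ge0$, with $\xi y(\xi)$ bounded. By Eq. (4) we may also assume that

$$\frac{PN^{1+\beta}}{2\zeta(\alpha-1)T^2}\to p\in(0,\infty).$$

Eq. (17) gives $mn_m/T\to1$ for each fixed $m$, and $\xi y(\xi)\to1$ as $\xi\to0$.

Put $x=\lfloor\xi N\rfloor$ in Eq. (10) and divide by $2\sigma T^2$. At fixed $m$, the contributions to $f$, $g$ and $B$ converge respectively to $m^{1-\alpha}$ times

$$\xi^{-\beta}y(\xi),\qquad -\beta\int_\xi^1t^{-1-\beta}y\,dt,\qquad \int_\xi^1t^{-\beta}y^2\,dt.$$

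Since $jn_j\lesssim T$, they are dominated by $C_\xi m^{1-\alpha}$, so we may sum over $m$.

Waves beyond $(1+\varepsilon)N$ are produced only by pairs of frequencies above $\varepsilon N$. They carry away at most $C_\varepsilon N^{-q}T^2=o(P)$ of the energy, because $q>\gamma$. It follows that $\Pi(x)/P\to1-\xi$. We obtain

$$\xi^{-\beta}y-\beta\int_\xi^1t^{-1-\beta}y\,dt-\int_\xi^1t^{-\beta}y^2\,dt=p(1-\xi).$$

Thus $y$ is continuously differentiable, and

$$y'+y^2=-p\,\xi^\beta,\qquad y(1^-)=0. \tag{20}$$

This is the constant-flux form of an equation of Kompaneets type [19]. A similar Riccati equation arises in Mehtar-Tani's small-angle treatment of gluon scattering [20].

The function $w(\xi)=\exp(-\int_\xi^1y)$ is positive and solves $w''+p\xi^\beta w=0$ with $w'(1)=0$. Also $w(0^+)=0$, because $y\sim1/\xi$. Therefore $w$ is a multiple of $\sqrt\xi\,J_\nu(z)$, where $z=2\nu\sqrt p\,\xi^{1/(2\nu)}$.

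The derivative $w'$ vanishes exactly where $J_{\nu-1}(z)$ does. Strict concavity of $w$ gives $w'>0$ on $(0,1)$, so $2\nu\sqrt p=z_*$. The limits $p$ and $y=w'/w$ do not depend on the subsequence, and Eqs. (6) and (7) follow.

To conclude, we have shown that the equilibrium-like regime found in [4] is a property of the three-wave kinetic equation itself, for all steady states and all kernels in the class considered. For $\alpha<2$, triads of comparable frequencies set the rate of transport, and the diffusion model gives the correct dependence of temperature on flux and cut-off. For $\alpha>2$, the few lowest modes act as a heat bath which drives diffusion at all higher frequencies. The temperature then follows a different law, fixed for power-law kernels by an eigenvalue problem.

Several questions remain. We have not treated the borderline $\alpha=2$, the range $\beta\le-1$, the degenerate case $q=0$, or sources and sinks other than those of Eq. (2). We have not proved that the steady state is unique or stable at finite $N$. For $\alpha<2$ the prefactor in Eq. (4) is undetermined, and Eq. (5) bounds the relative deviation from equilibrium by $(R/N)^{q/2}$, where the diffusion model suggests $(R/N)^q$. It would also be useful to extend the localised entropy balance to four-wave systems, where a second conserved quantity enters.

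**References**

[1] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[2] C. E. Leith, Phys. Fluids **10**, 1409 (1967).

[3] C. Connaughton and S. Nazarenko, Phys. Rev. Lett. **92**, 044501 (2004).

[4] C. Connaughton and R. McAdams, *Mixed flux-equipartition solutions of a diffusion model of nonlinear cascades*, arXiv preprint (February 2011).

[5] V. N. Grebenev *et al.*, *Steady states in dual-cascade wave turbulence*, arXiv:2003.04613.

[6] D. Proment, M. Onorato, P. Asinari and S. Nazarenko, Physica D **241**, 600 (2012).

[7] J. Skipp, V. L'vov and S. Nazarenko, Phys. Rev. A **102**, 043318 (2020).

[8] G. Tibone, G. Krstulovic and M. Onorato, arXiv:2606.07763.

[9] Y. Zhu, J. Laurie, G. Krstulovic and S. Nazarenko, arXiv:2611.33944.

[10] B. Y. Israeli and G. Falkovich, *How universal are warm turbulent cascades?*, arXiv:2609.19432.

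[11] C. Collot, H. Dietert and P. Germain, arXiv:2208.00947.

[12] J. Wang, arXiv:2610.34359.

[13] B. Rumpf, A. Soffer and M.-B. Tran, arXiv:2108.13223.

[14] C. Connaughton, *Numerical solutions of the isotropic 3-wave kinetic equation*, arXiv:0905.1589.

[15] M. A. Ferreira, J. Lukkarinen, A. Nota and J. J. L. Velázquez, arXiv:1909.10608.

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[17] A. H. M. Kierkels and J. J. L. Velázquez, J. Stat. Phys. **159**, 668 (2015).

[18] A. Soffer and M.-B. Tran, arXiv:1811.06951.

[19] A. S. Kompaneets, Sov. Phys. JETP **4**, 730 (1957).

[20] Y. Mehtar-Tani, *Nonlocal wave turbulence in non-Abelian plasmas*, arXiv:1611.01527.
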